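\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dirac}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp asymptotics in the zigzag limit]{Sharp norm resolvent asymptotics of generalized\\ MIT bag models in the zigzag limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

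\begin{abstract}
We determine how the generalized MIT bag operators $\Dirac_\tau$ approach the zigzag Dirac operator as $\tau\uparrow+\infty$, on every bounded Lipschitz domain of $\R^n$. Once the eigenvalue of infinite multiplicity of the limit is replaced by an explicit operator on a Bergman space, the resolvents are close in operator norm, with no projection. The error is always $o(e^{-\tau/2})$ and never $o(e^{-\tau})$. Between these extremes, its order is exactly the regularity exponent of the Dirichlet problem for the Laplacian. In particular, it is $O(e^{-\tau})$ if and only if that problem is $H^2$-regular.
\end{abstract}

\maketitle

\section{Introduction}

The MIT bag model describes a relativistic particle confined to a domain. It belongs to a family of Dirac operators $\{\Dirac_\tau\}_{\tau\in\R}$, studied in \cite{AMSV}, whose boundary conditions degenerate to zigzag ones as $\tau\to\pm\infty$. Duran and Mas \cite{DM} showed that, on $C^2$ domains, the resolvents converge strongly in this limit, and converge in norm after an infinite-dimensional subspace is projected out. Here we describe the whole resolvent in norm, remove the smoothness assumption, and find the exact order of convergence.

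\subsection{The operators and the zigzag limit}
Let $n\geq2$ and $m\geq0$. Let $\alpha_1,\dots,\alpha_n,\beta$ be Hermitian $N\times N$ matrices which anticommute pairwise and square to the identity. Set $D:=-i\alpha\cdot\nabla$, so that $D^2=-\Delta$. Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain with outward unit normal $\nu$. We write $\varphi_\pm:=\frac12(1\pm\beta)\varphi$, and we split $L^2(\Omega)^N=L^2_+\oplus L^2_-$ accordingly. Both $D$ and $\alpha\cdot\nu$ exchange the two components.

Let $H^{1/2}_\alpha:=\{\varphi\in H^{1/2}(\Omega)^N: D\varphi\in L^2(\Omega)^N\}$. For $\tau\in\R$, the operator $\Dirac_\tau$ acts as $D+m\beta$ on
\[
\Dom(\Dirac_\tau):=\big\{\varphi\in H^{1/2}_\alpha:\ \varphi=i(\sinh\tau-\cosh\tau\,\beta)(\alpha\cdot\nu)\varphi\ \text{ on }\partial\Omega\big\}.
\]
It is self-adjoint; see \cite[Corollary 5.8]{BHSS} for $n=2,3$ and \cite[Section 6]{BKMP}, which builds on \cite{DP}, for all $n$. Its resolvent is compact, because its domain lies in $H^{1/2}(\Omega)^N$. On $C^2$ domains of $\R^3$ it extends, and hence equals, the self-adjoint operator used in \cite{AMSV,DM}. The boundary condition is equivalent to
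\begin{equation}\label{eq:bc}
\varphi_+=-ie^{-\tau}(\alpha\cdot\nu)\varphi_-\quad\text{on }\partial\Omega.
\end{equation}
The zigzag operator $\Dirac_{+\infty}$, studied in \cite{Holzmann}, acts as $D+m\beta$ on
\[
\Dom(\Dirac_{+\infty}):=\big\{\varphi\in L^2(\Omega)^N:\ \varphi_+\in H^1_0(\Omega)^N,\ D\varphi_-\in L^2(\Omega)^N\big\}.
\]
It is self-adjoint, since its off-diagonal blocks are a closed operator and its adjoint. The kernel of $\Dirac_{+\infty}+m$ is the infinite-dimensional Bergman space
\[
\B:=\{h\in L^2_-:\ Dh=0\}.
\]
Let $\Pi$ be the orthogonal projection onto $\B$, and let $P:=1-\Pi$. The result that we improve is the following.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{DM}}]\label{thm:DM}
Let $\Omega\subset\R^3$ be a bounded $C^2$ domain and $\lambda\in\C\setminus\R$. As $\tau\uparrow+\infty$, the difference $(\Dirac_\tau-\lambda)^{-1}-(\Dirac_{+\infty}-\lambda)^{-1}$ tends to zero strongly, and its composition with $P$ on the left tends to zero in norm.
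\end{theorem}

The proof in \cite{DM} also covers planar domains, and it bounds the projected difference by $Ce^{-\tau}$. It rests on the $H^2$-regularity of the Dirichlet Laplacian $-\Delta_D$, and it gives no estimate in norm for the component in $\B$. The later works \cite{DP,BKMP} treat $\Dirac_\tau$ on non-smooth domains, but they concern self-adjointness and the infinite mass limit at fixed $\tau$.

\subsection{Main results}
Let $T$ be the self-adjoint operator in $\B$ associated with the form
\begin{equation}\label{eq:form}
h\mapsto\int_{\partial\Omega}|h|^2\,d\sigma,\qquad h\in\B\cap H^{1/2}_\alpha.
\end{equation}
It is positive and has compact resolvent; see Lemma \ref{l:T}. On $\B^\perp\oplus\B$ we define the self-adjoint operator
\[
\A_\tau:=\Dirac_{+\infty}|_{\B^\perp}\oplus(-m-e^{-\tau}T).
\]
For a fixed $\lambda\in\C\setminus\R$, we consider the operator norms
\begin{align*}
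\delta(\tau)&:=\big\|(\Dirac_\tau-\lambda)^{-1}-(\A_\tau-\lambda)^{-1}\big\|,\\
\delta_P(\tau)&:=\big\|P\big((\Dirac_\tau-\lambda)^{-1}-(\Dirac_{+\infty}-\lambda)^{-1}\big)\big\|.
\end{align*}
The second one is the quantity in Theorem \ref{thm:DM}.

\begin{theorem}\label{thm:norm}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $\lambda\in\C\setminus\R$. There exist $c,C>0$ such that
\[
ce^{-\tau}\leq\delta_P(\tau)\leq\delta(\tau)\leq C\delta_P(\tau)\quad\text{for all }\tau\geq0.
\]
Moreover, $\delta(\tau)=o(e^{-\tau/2})$ as $\tau\uparrow+\infty$.
\end{theorem}

It remains to locate the rate between $e^{-\tau}$ and $e^{-\tau/2}$. For $\frac12<\theta<1$, set
\[
X^\theta:=B^\theta_{2,\infty}(\Omega),\quad Y^\theta:=B^{\theta-1/2}_{2,\infty}(\partial\Omega),
\qquad\text{and}\qquad X^1:=H^1(\Omega),\quad Y^1:=H^{1/2}(\partial\Omega).
\]
Recall that $H^\theta(\Omega)\subset X^\theta\subset H^{\theta'}(\Omega)$ for all $\theta'<\theta$.

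\begin{theorem}\label{thm:rate}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $\lambda\in\C\setminus\R$, and $\frac12<\theta\leq1$. The following are equivalent:
\begin{enumerate}
\item $\delta(\tau)=O(e^{-\theta\tau})$ as $\tau\uparrow+\infty$;
\item $\delta_P(\tau)=O(e^{-\theta\tau})$ as $\tau\uparrow+\infty$;
\item $\nabla w\in(X^\theta)^n$ for every $w\in\Dom(-\Delta_D)$.
\end{enumerate}
In particular, the rate $O(e^{-\tau})$ holds if and only if $\Dom(-\Delta_D)\subset H^2(\Omega)$.
\end{theorem}

Thus the regularity used in \cite{DM} is necessary for the rate obtained there. Known results on the Dirichlet problem now give sharp exponents, and they show that the exponent $\frac12$ in Theorem \ref{thm:norm} is optimal.

\begin{corollary}\label{cor:examples}
The following holds for $\delta$, and hence for $\delta_P$.
\begin{enumerate}
\item If $\Omega$ is convex or satisfies a uniform exterior ball condition, then $ce^{-\tau}\leq\delta(\tau)\leq Ce^{-\tau}$ for all $\tau\geq0$.
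\item If $\Omega\subset\R^2$ is a polygon with largest angle $\omega\in(\pi,2\pi)$, then $\delta(\tau)=O(e^{-\theta\tau})$ if and only if $\theta\leq\pi/\omega$.
\item For every $n\geq2$ there is a bounded $C^1$ domain in $\R^n$ on which $\delta(\tau)=O(e^{-\theta\tau})$ fails for all $\theta>\frac12$.
\end{enumerate}
\end{corollary}

The operator $T$ also quantifies the failure of norm convergence to $\Dirac_{+\infty}$, and it governs the eigenvalues that tend to $-m$. Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $T$, and let $\lambda_1^-(\tau)\geq\lambda_2^-(\tau)\geq\cdots$ be those of $\Dirac_\tau$ in $(-\infty,-m)$, both with multiplicity.

\begin{corollary}\label{cor:spec}
On every bounded Lipschitz domain, the following holds as $\tau\uparrow+\infty$.
\begin{enumerate}
\item $\Dirac_\tau$ converges to $\Dirac_{+\infty}$ in the strong resolvent sense. If $\lambda\in\C\setminus\R$ and $\re\lambda\geq-m$, then $\|(\Dirac_\tau-\lambda)^{-1}-(\Dirac_{+\infty}-\lambda)^{-1}\|\to|\lambda+m|^{-1}$.
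\item $\lambda_j^-(\tau)=-m-\mu_je^{-\tau}+O(e^{-2\tau})$ for every fixed $j\geq1$.
\end{enumerate}
\end{corollary}

For smooth domains, Hardy spaces already appear in the first order study of such eigenvalues. See \cite{AMSV} in $\R^3$, and see \cite{DMS} in $\R^2$, where the relevant slope is expressed through the embedding of the Hardy space into the Bergman space. Theorem \ref{thm:norm} shows that this mechanism describes the resolvent uniformly on all of $\B$.

Theorem \ref{thm:norm} and Corollary \ref{cor:spec} are proved in Section \ref{s:norm}. The starting point, taken from \cite{DM}, is to write the difference of resolvents as a boundary pairing. In Section \ref{s:rate} we show that the rate is decided by the regularity of the normal derivatives $\partial_\nu w$ of the functions $w\in\Dom(-\Delta_D)$. Passing from $\partial_\nu w$ to $\nabla w=\nu\,\partial_\nu w$ is the delicate step, because $\nu$ is merely bounded. It is achieved by the following result, for which we know no earlier reference.

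\begin{theorem}\label{thm:elliptic}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $\frac12<\theta\leq1$. Let $w\in\Dom(-\Delta_D)$ be real-valued with $\partial_\nu w\leq0$. Then $\nabla w\in(X^\theta)^n$ if and only if $\partial_\nu w\in Y^\theta$.
\end{theorem}

The proof, given in Section \ref{s:elliptic}, compares the modulus of a harmonic field with the harmonic extension of its boundary modulus. Comparisons of this type are classical in one-phase free boundary problems; see \cite{AC}.

\subsection{The opposite limit and quantum dots}
Replacing $(\alpha,\beta)$ by $(-\alpha,-\beta)$ turns $\Dirac_\tau$ into $-\Dirac_{-\tau}$. Hence all the results have counterparts as $\tau\downarrow-\infty$, with $L^2_+$ in place of $L^2_-$ and $m+e^\tau T$ in place of $-m-e^{-\tau}T$. For $n=N=2$, the operators $\Dirac_\tau$ describe graphene quantum dots; the correspondence of parameters is given in \cite[Section 1.3]{DM}.

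\subsection{Notation and known facts}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product, linear in the first entry, and the norm of $L^2(\Omega)$, for any number of components. A subscript $\partial$ indicates $L^2(\partial\Omega)$. Constants $c,C>0$ may depend on $\Omega$, $N$, $m$, $\lambda$, and $\theta$. We fix a unit vector $\s\in\C^N$ with $\beta\s=\s$, and we note that
\begin{equation}\label{eq:cliff}
\re\big((\alpha\cdot\xi)\s\cdot\overline{(\alpha\cdot\zeta)\s}\big)=\xi\cdot\zeta\quad\text{for all }\xi,\zeta\in\R^n.
\end{equation}
We use the following facts about bounded Lipschitz domains. The first three are due to Dahlberg \cite{Da77,Da80} and to Jerison and Kenig \cite{JK81,JK95}; see \cite{BGM} for the trace theory.

\begin{enumerate}[label=(F\arabic*)]
\item The harmonic extension $\E$ preserves positivity and is an isomorphism from $L^2(\partial\Omega)$ onto the harmonic functions in $H^{1/2}(\Omega)$. It is bounded from $H^{1/2}(\partial\Omega)$ to $H^1(\Omega)$. The function $\E\phi$ converges nontangentially to $\phi$ almost everywhere, its nontangential maximal function lies in $L^2(\partial\Omega)$, and
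\[
\int_\Omega\dist(x,\partial\Omega)|\nabla\E\phi|^2\,dx\leq C\|\phi\|_\partial^2.
\]
Consequently, every $F\in H^{1/2}(\Omega)$ with $\Delta F\in H^{-1}(\Omega)$ is uniquely of the form $F_0+\E\phi$ with $F_0\in H^1_0(\Omega)$. We call $\phi$ the trace of $F$. It agrees with the usual trace if $F\in H^s(\Omega)$ for some $s>\frac12$.
\item $(-\Delta_D)^{-1}$ is bounded from $L^2(\Omega)$ to $H^{3/2}(\Omega)$, and $\nabla w=\nu\,\partial_\nu w$ on $\partial\Omega$ for $w\in\Dom(-\Delta_D)$. The operator $\N:=\partial_\nu(-\Delta_D)^{-1}$ equals $-\E^*$, where $\E$ is viewed as an operator from $L^2(\partial\Omega)$ to $L^2(\Omega)$. Hence $\N$ is compact, and $\N f\leq0$ if $f\geq0$.
\item If $G\in H^1(\Omega)$ is harmonic and its weak normal derivative $\partial_\nu G$ lies in $L^2(\partial\Omega)$, then $G\in H^{3/2}(\Omega)$, $\partial_\nu G=\nu\cdot\nabla G$, and $\|\nabla G\|_\partial\leq C\|\partial_\nu G\|_\partial$.
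\item For $\psi,\varphi\in H^{1/2}_\alpha$, it holds that $\langle D\psi,\varphi\rangle-\langle\psi,D\varphi\rangle=-i\langle(\alpha\cdot\nu)\psi,\varphi\rangle_\partial$; see \cite[Section 4]{BHSS} and \cite[Section 3]{BKMP}.
\end{enumerate}

\section{Approximation of the full resolvent in operator norm}\label{s:norm}

From now on, $\eps:=e^{-\tau}\in(0,1]$. Define
\[
S:=D(-\Delta_D)^{-1}:L^2_+\to L^2_-\cap H^{1/2}_\alpha.
\]
Then $DSa=a$ and, by (F2),
\begin{equation}\label{eq:traceS}
Sa=-i(\alpha\cdot\nu)\N a\quad\text{on }\partial\Omega.
\end{equation}
The first part of the next lemma plays the role of \cite[Lemma 3.2]{DM}. The last part introduces the operator which couples $\B$ with $\B^\perp$.

\begin{lemma}\label{l:T}
The following holds.
\begin{enumerate}
\item If $v\in L^2_-$ and $Dv\in L^2(\Omega)^N$, then $Pv=SDv$.
\item The form \eqref{eq:form} is closed and densely defined in $\B$, and $T$ is positive with compact resolvent.
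\item There is a compact operator $L:L^2_+\to\B$, with $L\neq0$, such that
\[
\langle Sa,h\rangle_\partial=\langle La,T^{1/2}h\rangle\quad\text{for all }a\in L^2_+,\ h\in\B\cap H^{1/2}_\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v-SDv\in\B$. Also, $SDv\perp\B$, because $SDv\in D(H^1_0(\Omega)^N)$. This proves $(i)$.

By $(i)$, $\Pi$ maps test functions into $H^{1/2}_\alpha$, so the form is densely defined. The elements of $\B$ are harmonic, so by (F1) the norms $\|h\|_\partial$ and $\|h\|_{H^{1/2}(\Omega)}$ are equivalent on the form domain. This gives $(ii)$.

Since $T^{1/2}$ is onto $\B$ and $\|T^{1/2}h\|=\|h\|_\partial$, the Riesz theorem defines $La$, with $\|La\|\leq\|Sa\|_\partial=\|\N a\|_\partial$. Hence $L$ is compact. Finally, take $a=(\E\nu_1)\s$ and $h=\alpha_1\s$. By \eqref{eq:traceS}, \eqref{eq:cliff}, and (F2),
\[
\re\big(i\langle Sa,h\rangle_\partial\big)=\int_{\partial\Omega}\nu_1\,\N\E\nu_1\,d\sigma=-\|\E\nu_1\|^2\neq0.\qedhere
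\]
\end{proof}

Given $\lambda\in\C\setminus\R$, put
\[
R_\tau:=(\Dirac_\tau-\lambda)^{-1},\qquad R_\infty:=(\Dirac_{+\infty}-\lambda)^{-1},\qquad Z:=(-m-\lambda-\eps T)^{-1},
\]
so that $(\A_\tau-\lambda)^{-1}=R_\infty P+Z\Pi$. Define also
\[
B:L^2(\Omega)^N\to L^2_+,\qquad Bg:=D\big((R_\infty^*Pg)_-\big).
\]
The operator $B$ is bounded. It is onto, since $g=(\Dirac_{+\infty}-\overline\lambda)Sb$ lies in $\B^\perp$ and satisfies $Bg=b$.

\begin{lemma}\label{l:formulas}
Let $f,g\in L^2(\Omega)^N$, $\psi:=R_\tau f$, and $a:=D\psi_-=f_++(\lambda-m)\psi_+$. Then
\begin{align}
\Pi\psi&=Z\Pi f+\eps T^{1/2}ZLa,\label{eq:Pi}\\
\langle P(R_\tau-R_\infty)f,g\rangle&=\eps\langle T^{1/2}Z\Pi f,LBg\rangle+\eps\langle Sa,SBg\rangle_\partial+\eps\langle\eps TZLa,LBg\rangle.\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
Set $h:=\Pi\psi$. By Lemma \ref{l:T}, $\psi_-=Sa+h$, and so $h\in\Dom(T^{1/2})$. If $\varphi\in\Dom(\Dirac_{+\infty})\cap H^{1/2}_\alpha$, then (F4) and \eqref{eq:bc} give
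\begin{equation}\label{eq:green}
\langle f,\varphi\rangle-\langle\psi,(\Dirac_{+\infty}-\overline\lambda)\varphi\rangle=-\eps\langle\psi_-,\varphi_-\rangle_\partial.
\end{equation}
For $\varphi\in\B\cap H^{1/2}_\alpha$, this reads
\[
\langle f,\varphi\rangle=-(m+\lambda)\langle h,\varphi\rangle-\eps\langle T^{1/2}h+La,T^{1/2}\varphi\rangle.
\]
Taking $\varphi=Z^*q$ with $q\in\B$ arbitrary, we obtain \eqref{eq:Pi}.

Now take $\varphi=R_\infty^*Pg$. It belongs to $\B^\perp$, so $\varphi_-=SBg$ and $\varphi\in H^{1/2}_\alpha$. Then \eqref{eq:green} becomes
\[
\langle P(R_\tau-R_\infty)f,g\rangle=\eps\langle Sa,SBg\rangle_\partial+\eps\langle T^{1/2}h,LBg\rangle.
\]
Inserting \eqref{eq:Pi} yields \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Define
\begin{equation}\label{eq:rho}
\rho(\eps):=\eps\|T^{1/2}(1+\eps T)^{-1}L\|.
\end{equation}
Since $L\neq0$, we have $\rho(\eps)\geq\eps\rho(1)$ with $\rho(1)>0$. The operators $(\eps T)^{1/2}(1+\eps T)^{-1}$ are uniformly bounded and tend to zero strongly as $\eps\downarrow0$. Since $L$ is compact, it follows that $\rho(\eps)=o(\eps^{1/2})$. It is therefore enough to prove that
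\begin{equation}\label{eq:twosided}
c\rho(\eps)\leq\delta_P(\tau)\leq\delta(\tau)\leq C\rho(\eps).
\end{equation}
The middle inequality holds because $P(\A_\tau-\lambda)^{-1}=PR_\infty$.

For $s\geq0$, the quantity $|m+\lambda+s|$ is comparable to $1+s$. Thus $\|\eps TZ\|\leq C$, and both $\eps\|T^{1/2}ZL\|$ and $\eps\|L^*T^{1/2}Z\|$ are comparable to $\rho(\eps)$. By \eqref{eq:P},
\begin{equation}\label{eq:main}
\big\|P(R_\tau-R_\infty)f-\eps B^*L^*T^{1/2}Z\Pi f\big\|\leq C\eps\|a\|.
\end{equation}
Since $\|R_\tau\|\leq|\operatorname{Im}\lambda|^{-1}$, we have $\|a\|\leq C\|f\|$. Then \eqref{eq:Pi} and \eqref{eq:main} give $\delta(\tau)\leq C(\rho(\eps)+\eps)\leq C\rho(\eps)$.

For the lower bound, take $f\in\B$. Then $f_+=0$ and $PR_\infty f=0$, so
\[
\|a\|\leq C\|\psi_+\|\leq C\|P\psi\|\leq C\delta_P(\tau)\|f\|.
\]
The operator $B^*$ is bounded below, because $B$ is onto. Hence \eqref{eq:main} gives
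\[
\eps\|L^*T^{1/2}Zf\|\leq C\delta_P(\tau)\|f\|\quad\text{for all }f\in\B.
\]
This proves \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
By Theorem \ref{thm:norm}, $R_\tau-R_\infty=(Z+(m+\lambda)^{-1})\Pi+o(1)$ in norm. The first term tends to zero strongly, and its norm is
\[
\sup_{j\geq1}\frac{\eps\mu_j}{|m+\lambda|\,|m+\lambda+\eps\mu_j|}.
\]
Since $\mu_j\to+\infty$, this equals $|m+\lambda|^{-1}$ when $\re\lambda\geq-m$. This proves $(i)$.

For $\varphi\in\Dom(\Dirac_{+\infty})\cap\B^\perp$, the Poincar\'e inequality and Lemma \ref{l:T}$(i)$ give
\[
\|\Dirac_{+\infty}\varphi\|^2=\|D\varphi\|^2+m^2\|\varphi\|^2\geq(c+m^2)\|\varphi\|^2.
\]
Thus $R_\infty P$ and $B$ stay bounded as $\lambda\to-m$. We apply Lemma \ref{l:formulas} with $\lambda=-m+i\eps$, for which $\eps Z=(-T-i)^{-1}$. With constants independent of $\eps$, formula \eqref{eq:P} gives $\|P\psi\|\leq C\|f\|+C\eps\|a\|$, while $\|a\|\leq\|f\|+C\|P\psi\|$. Hence $\|P\psi\|+\|a\|\leq C\|f\|$ for small $\eps$. Together with \eqref{eq:Pi}, this shows that
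\[
\big\|\big(\eps^{-1}(\Dirac_\tau+m)-i\big)^{-1}-(-T-i)^{-1}\Pi\big\|\leq C\eps.
\]
Both operators are normal, so their spectra are at Hausdorff distance at most $C\eps$. Moreover, for small $\eps$ their Riesz projections around each $(-\mu_j-i)^{-1}$ have the same rank. This proves $(ii)$.
\end{proof}

\section{The exact order of convergence}\label{s:rate}

For $0<t\leq1$ and a scalar or vector function $\phi\in L^2(\partial\Omega)$, define
\[
k(t,\phi):=\inf_{G\in H^1(\Omega)}\big(\|G\|_{H^1(\Omega)}^2+t^{-1}\|\phi-G\|_\partial^2\big)^{1/2}.
\]
For $F$ with a trace in $L^2(\partial\Omega)$, set $\|F\|_{(t)}^2:=\|F\|^2+t\|F\|_\partial^2$. The functional $k$ is subadditive in $\phi$, and
\begin{equation}\label{eq:mono}
k(t,\phi)\leq k(r,\phi)\leq(t/r)^{1/2}k(t,\phi)\quad\text{for }0<r\leq t\leq1.
\end{equation}
If $\chi\in C^1(\overline\Omega)$ and $\Psi$ is a Lipschitz map with $\Psi(0)=0$, then using $\chi\Psi(G)$ as a competitor gives
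\begin{equation}\label{eq:Lip}
k(t,\chi\Psi(\phi))\leq C_{\chi,\Psi}\,k(t,\phi).
\end{equation}

\begin{lemma}\label{l:besov}
Let $\frac12<\theta\leq1$. Then $\sup_{0<t\leq1}t^{1-\theta}k(t,\phi)$ is finite if and only if $\phi\in Y^\theta$, and it is an equivalent norm on $Y^\theta$. A function $F\in H^{1/2}(\Omega)$ with $\Delta F\in H^{-1}(\Omega)$ belongs to $X^\theta$ if and only if its trace belongs to $Y^\theta$.
\end{lemma}

\begin{proof}
The quantity $t^{1/2}k(t,\phi)$ is comparable to the Peetre $K$-functional of the couple $(L^2(\partial\Omega),H^{1/2}(\partial\Omega))$ at $t^{1/2}$. For $\theta<1$, we have
\[
Y^\theta=(L^2(\partial\Omega),H^{1/2}(\partial\Omega))_{2\theta-1,\infty},\qquad X^\theta=(H^{1/2}(\Omega),H^1(\Omega))_{2\theta-1,\infty}.
\]
This gives the first claim for $\theta<1$. For $\theta=1$ it follows by weak compactness. By (F1) and interpolation, $\E$ maps $Y^\theta$ into $X^\theta$. Interpolating the trace theorems $H^s(\Omega)\to H^{s-1/2}(\partial\Omega)$, $\frac12<s\leq1$, we see that the trace maps $X^\theta$ into $Y^\theta$. The second claim now follows from the decomposition $F=F_0+\E\phi$.
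\end{proof}

\begin{lemma}\label{l:pair}
If $h\in H^{1/2}_\alpha$, $Dh=0$, and $\Phi\in L^2(\partial\Omega)^N$, then
\begin{equation}\label{eq:pair}
|\langle(\alpha\cdot\nu)h,\Phi\rangle_\partial|\leq Ck(t,\Phi)\|h\|_{(t)}.
\end{equation}
If $\Xi$ is real and harmonic near $\overline\Omega$, and $\phi\in L^2(\partial\Omega)$ is real, then for $j=1,\dots,n$,
\begin{equation}\label{eq:pair2}
\Big|\int_{\partial\Omega}\phi\,\partial_\nu\Xi\,d\sigma\Big|\leq Ck(t,\phi)\|\nabla\Xi\|_{(t)},\qquad
\Big|\int_{\partial\Omega}\phi\,\partial_j\Xi\,d\sigma\Big|\leq Ck(t,\phi\nu)\|\nabla\Xi\|_{(t)}.
\end{equation}
\end{lemma}

\begin{proof}
For $G\in H^1(\Omega)^N$, (F4) bounds the left-hand side of \eqref{eq:pair} by $\|h\|\|DG\|+\|h\|_\partial\|\Phi-G\|_\partial$. Minimizing over $G$ proves \eqref{eq:pair}. To obtain \eqref{eq:pair2}, take $h=(\alpha\cdot\nabla\Xi)\s$ and either $\Phi=\phi\s$ or $\Phi=\phi(\alpha\cdot\nu)\alpha_j\s$, and use \eqref{eq:cliff}.
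\end{proof}

We now relate $k$ to the operator $L$ through
\[
\kappa(\eps):=\|T^{1/2}(1+\eps T)^{-1/2}L\|.
\]
By Lemma \ref{l:T}$(iii)$, $\kappa(\eps)$ is the best constant in the inequality
\begin{equation}\label{eq:kappa}
|\langle Sa,h\rangle_\partial|\leq\kappa(\eps)\|a\|\|h\|_{(\eps)},\qquad a\in L^2_+,\ h\in\B\cap H^{1/2}_\alpha.
\end{equation}

\begin{lemma}\label{l:kappa}
For $0<\eps\leq1$, it holds that
\[
c\,\kappa(\eps)\leq\sup\big\{k(\eps,\N f):\ f\in L^2(\Omega),\ \|f\|\leq1\big\}\leq C(\kappa(\eps)+1).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:traceS} and \eqref{eq:pair}. For the second, we may assume that $f$ is real. Put $\phi:=\N f$, and let $G\in H^1(\Omega)$ minimize
\[
\|\nabla G\|^2+\eps^{-1}\|\phi-G\|_\partial^2.
\]
Denote the minimum by $q^2$. Then $G$ is real and harmonic, and $\partial_\nu G=\eps^{-1}(\phi-G)$. Therefore,
\[
q^2=\|\nabla G\|^2+\eps\|\partial_\nu G\|_\partial^2=\int_{\partial\Omega}\phi\,\partial_\nu G\,d\sigma.
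\]
By (F3), the function $h:=(\alpha\cdot\nabla G)\s$ belongs to $\B\cap H^{1/2}_\alpha$ and satisfies $\|h\|_{(\eps)}\leq Cq$. Using \eqref{eq:cliff}, \eqref{eq:traceS}, and \eqref{eq:kappa}, we get
\[
q^2=\re\langle(\alpha\cdot\nu)\phi\s,h\rangle_\partial\leq|\langle S(f\s),h\rangle_\partial|\leq C\kappa(\eps)q.
\]
Finally, $\|G\|\leq C(\|\nabla G\|+\|G\|_\partial)$, so $k(\eps,\phi)\leq C(q+\|\phi\|_\partial)\leq C(\kappa(\eps)+1)$.
\end{proof}

Granting Theorem \ref{thm:elliptic} until the next section, we can identify the rate.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{eq:twosided}, each of $(i)$ and $(ii)$ is equivalent to $\rho(\eps)=O(\eps^\theta)$. Clearly, $\rho(\eps)\leq\eps\kappa(\eps)$. In the other direction, the identity
\[
\frac{\eps\mu}{1+\eps\mu}=\int_0^\eps\frac{\mu}{(1+s\mu)^2}\,ds\qquad(\mu\geq0)
\]
and the spectral theorem give $\eps\kappa(\eps)^2\leq\int_0^\eps\rho(s)^2s^{-2}\,ds$. Since $\theta>\frac12$, we deduce that $\rho(\eps)=O(\eps^\theta)$ if and only if $\kappa(\eps)=O(\eps^{\theta-1})$.

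By Lemmas \ref{l:besov} and \ref{l:kappa}, the latter holds if and only if $\N:L^2(\Omega)\to Y^\theta$ is bounded. By the closed graph theorem, this means that $\N f\in Y^\theta$ for all $f\in L^2(\Omega)$. By linearity, both this condition and $(iii)$ need only be checked for $f=-\Delta w\geq0$. For such $f$ we have $\partial_\nu w=\N f\leq0$, and the two conditions are equivalent by Theorem \ref{thm:elliptic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We combine Theorems \ref{thm:norm} and \ref{thm:rate} with known regularity results. In case $(i)$, $\Dom(-\Delta_D)\subset H^2(\Omega)$ by \cite[Theorem 3.2.1.2]{Grisvard} and \cite{Adolfsson}.

In case $(ii)$, by \cite[Chapter 4]{Grisvard}, $\Dom(-\Delta_D)$ is spanned by $H^2(\Omega)\cap H^1_0(\Omega)$ and by one function for each corner of angle $\omega_j>\pi$. In polar coordinates at that corner, this function is a cutoff of $r^{\pi/\omega_j}\sin(\pi\vartheta/\omega_j)$. Near the corner its gradient is homogeneous of degree $\pi/\omega_j-1$, so it lies in $X^\theta$ exactly when $\theta\leq\pi/\omega_j$.

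For $(iii)$, Costabel \cite{Costabel} constructs a bounded $C^1$ domain in $\R^n$ and $w\in\Dom(-\Delta_D)$ such that $w\notin H^s(\Omega)$ for every $s>\frac32$.
\end{proof}

\section{From the normal derivative to the gradient}\label{s:elliptic}

It remains to prove Theorem \ref{thm:elliptic}. We deduce it from the following estimate.

\begin{lemma}\label{l:star}
Assume that $\Omega$ is star-shaped with respect to a ball centered at the origin, and let $\frac12<\theta\leq1$. Let $w\in\Dom(-\Delta_D)$ be real, with $g:=-\partial_\nu w\geq0$. Suppose that $\|\Delta w\|\leq A$ and that $k(t,g)\leq At^{\theta-1}$ for $0<t\leq1$. Then
\[
k(t,g\nu)\leq CAt^{\theta-1}\quad\text{for }0<t\leq1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Set $g:=-\partial_\nu w\geq0$. By (F2), $\nabla w$ satisfies the hypotheses of Lemma \ref{l:besov}, and its trace is $-g\nu$. If $\nabla w\in(X^\theta)^n$, then $g\nu\in(Y^\theta)^n$, and so $g=|g\nu|\in Y^\theta$ by \eqref{eq:Lip}.

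Conversely, assume that $g\in Y^\theta$. Every point of $\partial\Omega$ is the center of a ball $\mathcal O$ such that $\Omega\cap\mathcal O=\Omega'\cap\mathcal O$, for some bounded Lipschitz domain $\Omega'\subset\Omega$ which is star-shaped with respect to a ball. Indeed, one may intersect $\Omega$ with a small coordinate cylinder whose height is large compared with its radius. Let $0\leq\chi\in C_c^\infty(\mathcal O)$. Then $\chi w$ lies in the domain of the Dirichlet Laplacian of $\Omega'$. Its normal derivative is $-\chi g$ on $\partial\Omega'\cap\mathcal O$ and zero elsewhere. As in \eqref{eq:Lip}, the functional $k(t,\chi g)$ computed in $\Omega'$ is $O(t^{\theta-1})$.

Lemmas \ref{l:star} and \ref{l:besov}, applied in a translate of $\Omega'$, show that $\nabla(\chi w)$ has the required regularity in $\Omega'$. The same holds in $\Omega$, because $\chi$ is supported in $\mathcal O$. A partition of unity and interior regularity complete the proof.
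\end{proof}

In the rest of the section, $\Omega$ is as in Lemma \ref{l:star}. For $0<r\leq1$, write $F_r(x):=F(e^{-r}x)$. Then $\partial_rF_r=-x\cdot\nabla F_r$, where $\nabla F_r$ means $\nabla(F_r)$. Star-shapedness gives
\begin{equation}\label{eq:dist}
\dist(e^{-r}\overline\Omega,\partial\Omega)\geq2c_0r
\end{equation}
for some $c_0>0$. Hence, if $F=\E\phi$, then $F_r$ is harmonic near $\overline\Omega$. By (F1), $F_r\to\phi$ in $L^2(\partial\Omega)$ as $r\downarrow0$.

\begin{lemma}\label{l:interior}
If $F=\E\phi$ with $\phi\in L^2(\partial\Omega)$, then $\|\nabla F_r\|_{(r)}\leq Ck(r,\phi)$ for $0<r\leq1$.
\end{lemma}

\begin{proof}
Let $\Omega_r:=\{x\in\Omega:\dist(x,\partial\Omega)>c_0r\}$. Given $G\in H^1(\Omega)$, write $F=\E(G|_{\partial\Omega})+\E(\phi-G|_{\partial\Omega})$ and apply (F1) to each term. Minimizing over $G$, we get
\[
\int_{\Omega_r}|\nabla F|^2\,dx\leq Ck(r,\phi)^2.
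\]
This bounds $\|\nabla F_r\|^2$. Next, the mean value inequality, \eqref{eq:dist}, and Fubini's theorem give
\[
r\|\nabla F_r\|_\partial^2\leq Cr^{1-n}\int_{\partial\Omega}\int_{|y-e^{-r}x|<c_0r}|\nabla F(y)|^2\,dy\,d\sigma(x)\leq C\int_{\Omega_r}|\nabla F|^2\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:star}]
Set
\[
K(t):=k(t,g\nu),\qquad U:=\E g,\qquad V:=\E(g\nu).
\]
By (F2), $\|g\|_\partial\leq CA$, so $K(t)$ is finite. Since $\E$ preserves positivity and $g\geq0$, we have $|V|\leq U$ in $\Omega$. Hence both terms in
\[
Q(t):=\int_{\partial\Omega}|V_t-g\nu|^2\,d\sigma+\int_{\partial\Omega}\big(U_t^2-|V_t|^2\big)\,d\sigma
\]
are nonnegative. Expanding the squares, we find
\begin{equation}\label{eq:Q}
Q(t)=\|U_t-g\|_\partial^2+2\int_{\partial\Omega}g\,(U_t-g)\,d\sigma-2\int_{\partial\Omega}g\nu\cdot(V_t-g\nu)\,d\sigma.
\end{equation}
We will bound $Q$ linearly in $K$, and then bound $K^2$ in terms of $Q$.

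\smallskip\noindent\emph{Step 1: the bound for $Q$.}
By Lemma \ref{l:interior},
\begin{equation}\label{eq:U}
\|U_t-g\|_\partial\leq\int_0^t\|\partial_rU_r\|_\partial\,dr\leq C\int_0^tr^{-1/2}k(r,g)\,dr\leq CAt^{\theta-1/2}.
\end{equation}
Apply the second inequality in \eqref{eq:pair2} with $\phi=x_jg$ and $\Xi=U_r$. Together with \eqref{eq:Lip} and Lemma \ref{l:interior}, it gives
\begin{equation}\label{eq:term1}
\Big|\int_{\partial\Omega}g\,\partial_rU_r\,d\sigma\Big|\leq CK(r)\,k(r,g).
\end{equation}

To treat $V$, let $w_1$ be the Newtonian potential of $-\Delta w$ extended by zero, so that $\|w_1\|_{H^2(\Omega)}\leq CA$. The function $\Xi:=w_1-w\in H^{3/2}(\Omega)$ is harmonic, and the trace of $\nabla\Xi$ is $\nabla w_1+g\nu$. Therefore,
\[
V=\nabla\Xi-W,\qquad\text{where }W:=\E(\nabla w_1|_{\partial\Omega}).
\]
Since $k(r,\nabla w_1)\leq CA$, Lemma \ref{l:interior} gives
\[
\|\partial_r(\nabla\Xi)_r\|_{(r)}\leq C(K(r)+A),\qquad\|\nabla W_r\|_{(r)}\leq CA.
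\]
The field $\partial_r(\nabla\Xi)_r$ is the gradient of the harmonic function $\partial_r(e^r\Xi_r)$. Thus the first inequality in \eqref{eq:pair2} yields
\begin{equation}\label{eq:term2}
\Big|\int_{\partial\Omega}g\nu\cdot\partial_r(\nabla\Xi)_r\,d\sigma\Big|\leq Ck(r,g)(K(r)+A).
\end{equation}
Because $g\geq0$, the field $g\nu_i\nu$ is the image of $g\nu$ under the Lipschitz map $\xi\mapsto\xi_i\xi/|\xi|$. Hence $k(r,x_jg\nu_i\nu)\leq CK(r)$ by \eqref{eq:Lip}. The second inequality in \eqref{eq:pair2}, applied to $\phi=x_jg\nu_i$ and the $i$-th component of $W_r$, then gives
\begin{equation}\label{eq:term3}
\Big|\int_{\partial\Omega}g\nu\cdot\partial_rW_r\,d\sigma\Big|\leq CK(r)A.
\end{equation}

The right-hand sides of \eqref{eq:term1}, \eqref{eq:term2}, and \eqref{eq:term3} are at most $CAr^{\theta-1}(K(r)+A)$. We integrate over $r\in(0,t)$, using $K(r)\leq(t/r)^{1/2}K(t)$ and $\theta>\frac12$. In view of \eqref{eq:Q} and \eqref{eq:U}, we obtain
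\begin{equation}\label{eq:Qbound}
Q(t)\leq CAt^\theta\big(K(t)+At^{\theta-1}\big)\quad\text{for }0<t\leq1.
\end{equation}

\smallskip\noindent\emph{Step 2: the bound for $K$.}
Let $0<t\leq\frac12$. By \eqref{eq:dist}, there is $\eta\in C_c^\infty(e^{-t}\Omega)$ with $0\leq\eta\leq1$, $\eta=1$ on $e^{-2t}\Omega$, and $|\Delta\eta|\leq Ct^{-2}$. Since $\Delta(U^2-|V|^2)=2|\nabla U|^2-2|\nabla V|^2$, we have
\[
\int_\Omega\eta|\nabla V|^2\,dx=\int_\Omega\eta|\nabla U|^2\,dx-\frac12\int_\Omega(U^2-|V|^2)\Delta\eta\,dx.
\]
The last integrand is supported in $e^{-t}\Omega\setminus e^{-2t}\Omega$. We parametrize this set by $e^{-r}x$, with $x\in\partial\Omega$ and $t<r\leq2t$. The volume element is $e^{-nr}(x\cdot\nu)\,d\sigma\,dr$. Since $U^2-|V|^2\geq0$, Lemma \ref{l:interior} gives
\[
\|\nabla V_{2t}\|^2\leq Ck(t,g)^2+Ct^{-2}\int_t^{2t}Q(r)\,dr.
\]
Also, $\|V_{2t}\|\leq C\|g\|_\partial\leq CA$. We use $V_{2t}$ as a competitor in the definition of $K(2t)$, and we apply \eqref{eq:mono} and \eqref{eq:Qbound}. The result is
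\[
K(t)^2\leq2K(2t)^2\leq2\|V_{2t}\|_{H^1(\Omega)}^2+t^{-1}Q(2t)\leq CAt^{\theta-1}\big(K(t)+At^{\theta-1}\big).
\]
As $K(t)$ is finite, this implies $K(t)\leq CAt^{\theta-1}$. For $\frac12<t\leq1$, the same bound follows from \eqref{eq:mono}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adolfsson} V. Adolfsson, \emph{$L^2$-integrability of second-order derivatives for Poisson's equation in nonsmooth domains}, Math. Scand. 70 (1992), 146--160.

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{AMSV} N. Arrizabalaga, A. Mas, T. Sanz-Perela, and L. Vega, \emph{Eigenvalue curves for generalized MIT bag models}, Comm. Math. Phys. 397 (2023), 337--392.

\bibitem{BGM} J. Behrndt, F. Gesztesy, and M. Mitrea, \emph{Sharp boundary trace theory and Schr\"odinger operators on bounded Lipschitz domains}, Mem. Amer. Math. Soc. 307 (2025).

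\bibitem{BHSS} J. Behrndt, M. Holzmann, C. Stelzer-Landauer, and G. Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, Rev. Math. Phys. 36 (2024), 2350036.

\bibitem{BKMP} B. Benhellal, N. K\"orner, D. Machado, and K. Pankrashkin, \emph{MIT bag model and infinite mass limit in non-smooth domains}, arXiv:2609.08791.

\bibitem{Costabel} M. Costabel, \emph{On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains}, Math. Nachr. 292 (2019), 2165--2173.

\bibitem{Da77} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem{Da80} B. E. J. Dahlberg, \emph{Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain}, Studia Math. 67 (1980), 297--314.

\bibitem{DM} J. Duran and A. Mas, \emph{Convergence of generalized MIT bag models to Dirac operators with zigzag boundary conditions}, arXiv:2403.17057.

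\bibitem{DMS} J. Duran, A. Mas, and T. Sanz-Perela, \emph{A connection between quantum dot Dirac operators and $\overline\partial$-Robin Laplacians in the context of shape optimization problems}, J. Funct. Anal. 290 (2026), 111398.

\bibitem{DP} J. Duran and K. Pankrashkin, \emph{Congruence of Dirac operators with applications to generalized MIT bag models}, arXiv:2607.26675.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{Holzmann} M. Holzmann, \emph{A note on the three dimensional Dirac operator with zigzag type boundary conditions}, Complex Anal. Oper. Theory 15 (2021), 47.

\bibitem{JK81} D. Jerison and C. E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{JK95} D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.

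\end{thebibliography}

\end{document}
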